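\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=31mm,textwidth=160mm,textheight=230mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\norm}{\trianglelefteq}

\title[Large characteristic subgroups with a multilinear law]{Large characteristic subgroups with a multilinear law: the optimal bound and the case of localities}
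\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2007 Khukhro and Makarenko proved that a group with a subgroup of finite index $n$ satisfying a multilinear commutator law of weight $k$ has a characteristic subgroup of bounded index satisfying the same law. For the commutative law the bound $n^2$ of Chermak and Delgado is optimal. For larger $k$ the known bounds grow faster than any polynomial in $n$, even when the given subgroup is normal.

We determine the true order of growth. If the given subgroup is subnormal, as it always is in a finite $p$-group, then the index can be taken to be at most $n^k$. This value is attained for every law and every prime power $n>2$. For an arbitrary subgroup the bound is still polynomial. The proof parallels two steps of the local analysis that Salati recently carried over to localities, with a chain of normal subgroups in place of a single one. It also attaches to every law a subgroup of a finite $p$-group $S$ which is weakly closed in all localities over $S$.
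\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Many arguments in group theory produce a well behaved subgroup of small index and then need it to be invariant under automorphisms. This happens in inductions along a normal series. It also happens in local analysis, where a subgroup of a Sylow $p$-subgroup is useful only if its normalizer is large. Intersecting the subgroup with all of its images does not help, as a hyperplane of an elementary abelian group shows. One has to find a different subgroup with the same good property, and the question is how much index is lost on the way.

For abelian subgroups the answer is known exactly. Chermak and Delgado \cite{CD} showed that a finite group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^2$; see \cite[Theorem 1.41]{Isaacs}, and \cite{PS} for infinite groups. The extraspecial groups of order $p^3$ and exponent $p$ attain the bound.

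The natural generality for the question is that of \emph{multilinear commutator laws}, in which each variable occurs once and only commutators are taken. The number of variables is the \emph{weight} of the law. Nilpotency of class at most $c$ is such a law, of weight $c+1$. So is solubility of derived length at most $d$, of weight $2^d$. After work of Bruno and Napolitani \cite{BN} on nilpotent subgroups, Khukhro and Makarenko \cite{KM} proved the following: if $H\le G$ has index $n$ and satisfies a multilinear commutator law of weight $k$, then $G$ has a characteristic subgroup $M$ which satisfies the law and whose index is bounded in terms of $n$ and $k$. The theorem was extended in several directions in \cite{KKMM} and \cite{KlMi}. The best general bound known to us is that of Klyachko and Mel'nikova \cite{KlMe}: if $H$ is normal, then
\[
\log_2|G:M|\le \varphi^{k-1}(\log_2 n),\qquad\text{where }\varphi(x)=x(x+1)
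\]
and the exponent denotes iteration. Thus $\log|G:M|$ is bounded by a polynomial of degree $2^{k-1}$ in $\log n$. If $H$ is not normal one first passes to its core, which replaces $n$ by $n!$. To our knowledge it has remained open whether the loss is polynomial in $n$ for any weight $k\ge3$, even for normal subgroups of class two in finite $p$-groups. This is the problem we solve.

Our approach has a parallel in local analysis. In \cite{Salati}, building on \cite{HS}, Salati carries the first part of the Local Structure Theorem of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS} from finite groups to localities. The transfer is possible because two basic steps of that analysis ask very little of the ambient object.
\begin{enumerate}[(I)]
\item To each parabolic subgroup $H$ one attaches a canonical normal subgroup $Y_H$, which is not lost when $H$ is replaced by an overgroup. The problem can then be moved up to an extremal parabolic subgroup; see \cite[Section 5]{Salati}.
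\item One compares $Y=Y_H$ with a conjugate $Y^u$ such that each of the two normalizes the other. Their roles can be exchanged, so one of them is an offender on the other. This is an inequality for the measure $|A|\,|C_Y(A)|$; see \cite[Section 7]{Salati}.
\end{enumerate}
For groups these steps go back to \cite{MS} and \cite{MSS}. Our proof has analogous steps for a \emph{chain} of normal subgroups indexed by real numbers, with an integral of indices in place of the offender measure. In this form step (I) loses nothing along a subnormal series, and step (II) forces an extremal chain to be invariant.

\subsection{Organization of the paper}
Section~\ref{sec:background} fixes the notation and states the results that we quote. In particular it defines the verbal subgroup $w(G)$ of a multilinear commutator word $w$, and Fitting classes. The reader interested only in laws may take every Fitting class $\X$ to be the class of trivial groups, so that $w(G)\in\X$ means that $G$ satisfies the law $w=1$.

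Section~\ref{sec:gauges} introduces our chains, which we call gauges, and proves the analogue of step (II) that we need. Section~\ref{sec:strategy} recalls the argument of Chermak and Delgado and explains why single subgroups do not suffice in higher weight. Section~\ref{sec:reduction} contains the analogue of step (I) and the main reduction. Our principal result then follows in Section~\ref{sec:subnormal}.

\begin{maintheorem}\label{thmA}
Let $w$ be a multilinear commutator word of weight $k$ and let $\X$ be a Fitting class. Let $G$ be a group with a subnormal subgroup $H$ of finite index $n$ such that $w(H)\in\X$. Then $G$ has a characteristic subgroup $M$ such that
\[
w(M)\in\X\qquad\text{and}\qquad |G:M|\le n^k .
\]
If $\X$ is the class of trivial groups, then the bound is attained for every $w$ and every prime power $n>2$, with $G$ a finite $p$-group and $H$ normal.
\end{maintheorem}

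For example, let a finite $p$-group have a subgroup of index $p^m$. If that subgroup has class at most $c$, there is a characteristic subgroup of class at most $c$ and index at most $p^{(c+1)m}$. If it has derived length at most $d$, there is a characteristic subgroup of derived length at most $d$ and index at most $p^{2^dm}$.

In Section~\ref{sec:general} we drop the assumption that $H$ is subnormal.

\begin{maintheorem}\label{thmB}
Let $w$ be a multilinear commutator word of weight $k$. Let $G$ be a group with a subgroup $H$ of finite index $n$ such that $w(H)=1$, and let $d\le k-1$ be the derived length of $H$. Then $G$ has a characteristic subgroup $M$ such that
\[
w(M)=1\qquad\text{and}\qquad |G:M|\le n^{a},\quad\text{where } a=\max\{13k/4,\,2^d\}.
\]
For the laws of nilpotency and of solubility one has $a=13k/4$. If the classification of the finite simple groups is assumed, then for every $w$ the term $2^d$ may be replaced by an absolute constant.
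\end{maintheorem}

In Section~\ref{sec:localities} we return to localities, where conjugation maps are only partially defined and invariance under automorphisms is not enough. The construction yields, for every law, an analogue of the Thompson subgroup.

\begin{maintheorem}\label{thmC}
Let $w$ be a multilinear commutator word of weight $k\ge2$ and let $S\ne1$ be a finite $p$-group. There are subgroups $W\le J$ of $S$, depending only on $S$ and $w$, with $J\neq1$ and $w(W)=1$, such that the following hold.
\begin{enumerate}[(a)]
\item If $H\le S$ and $w(H)=1$, then $|S:J|\le|S:H|$ and $|S:W|\le|S:H|^k$.
\item Every injective homomorphism $J\to S$ maps $J$ onto $J$ and $W$ onto $W$.
\item Let $(\Loc,\Delta,S)$ be a locality. Then $J$ is weakly closed with respect to $\Loc$, and every subgroup $M$ of $\Loc$ with $J\le O_p(M)$ normalizes both $J$ and $W$.
\end{enumerate}
\end{maintheorem}

\subsection{Notes to the reader}
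The resemblance to \cite{Salati} lies in the steps described in (I) and (II). None of its classification results is used, and localities themselves occur only in Theorem~\ref{thmC}.

Several ideas are borrowed. Obtaining an invariant filtration as the unique solution of a convex extremal problem is Kempf's method \cite{Kempf}. The sum of two filtrations on a modular lattice, and its Euclidean behaviour, are studied by Cornut \cite{Cornut}. Our cost is a group-theoretic counterpart of Derksen's $G$-stable rank \cite{Derksen}, which relaxes the slice rank of a tensor by allowing real weights. Klyachko and Luneva \cite{KL} proved a bound with the same factor $k$ for invariant systems of representatives of families of $k$-element sets. The groups in Proposition~\ref{prop:sharp} are finite versions of Milnor's reduced free groups \cite{Milnor}. We prove all that we need from these sources.

Theorem~\ref{thmA} gives the exact answer for subnormal subgroups. For arbitrary subgroups and $k\ge3$ we obtain a polynomial bound but not the exact exponent, and we do not know whether $n^k$ is valid there too. The classification of the finite simple groups is used only in the last assertion of Theorem~\ref{thmB} and in Remark~\ref{rem:nilpotent}.

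\section{Notation and necessary background}\label{sec:background}

\subsection{Notation and conventions}
Groups may be infinite unless we say otherwise.
\begin{itemize}
\item $\log$ is the logarithm to base $2$.
\item $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$.
\item $G=G^{(0)}\ge G^{(1)}\ge\dots$ is the derived series of $G$.
\item $\core_G(H)$ is the largest normal subgroup of $G$ contained in $H$.
\item $F(G)$ and $\Phi(G)$ are the Fitting and Frattini subgroups of a finite group $G$.
\item A \emph{Fitting class} is a non-empty class $\X$ of groups which is closed under isomorphisms and normal subgroups, and which contains every group that is the product of two normal subgroups in $\X$. The trivial, the finite, the nilpotent and the soluble groups are examples.
\end{itemize}

\subsection{Groups}

\begin{definition}
A single variable is a \emph{multilinear commutator word} of weight $1$. If $u$ and $v$ are multilinear commutator words of weights $k_1$ and $k_2$ in disjoint sets of variables, then $[u,v]$ is one of weight $k_1+k_2$. We number the variables from left to right.

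For normal subgroups $A_1,\dots,A_k$ of a group $G$ we define $w(A_1,\dots,A_k)$ by the same recursion, with commutator subgroups in place of commutators. We put $w(G):=w(G,\dots,G)$.
\end{definition}

\begin{lemma}\label{lem:words}
Let $w$ be a multilinear commutator word of weight $k$ and let $A_1,\dots,A_k,B$ be normal subgroups of $G$.
\begin{enumerate}[(a)]
\item $w(A_1,\dots,A_k)$ is a normal subgroup of $G$, generated by the values $w(a_1,\dots,a_k)$ with $a_i\in A_i$. It is increasing in each entry, and it is trivial if some $A_i$ is trivial.
\item $w(A_1,\dots,A_iB,\dots,A_k)=w(A_1,\dots,A_i,\dots,A_k)\,w(A_1,\dots,B,\dots,A_k)$ for every $i$.
\item $G^{(k-1)}\le w(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All parts follow by induction on $k$. For (a), let $U$ and $V$ be subsets of $G$ closed under conjugation. The elements $[u,v]$ with $u\in U$ and $v\in V$ generate a normal subgroup modulo which $U$ and $V$ commute, so they generate $[\langle U\rangle,\langle V\rangle]$. For (b) use $[AB,C]=[A,C][B,C]$ for normal subgroups $A,B,C$. For (c), if $w=[u,v]$, then $u(G)$ and $v(G)$ both contain $G^{(k-2)}$.
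\end{proof}

The next three results are needed only for Theorem~\ref{thmB}. The first two are independent of the classification of the finite simple groups.

\begin{theorem}[P\'alfy \cite{Palfy}, Wolf \cite{Wolf}]\label{thm:PW}
A soluble primitive permutation group of finite degree $m$ has order at most $m^{13/4}$.
\end{theorem}

\begin{theorem}[Zenkov, see {\cite[Theorem 2.18]{Isaacs}}]\label{thm:Zenkov}
If $A$ is an abelian subgroup of a finite group $G$, then $A\cap A^g\le F(G)$ for some $g\in G$.
\end{theorem}

\begin{theorem}[Babai, Goodman and Pyber \cite{BGP}]\label{thm:BGP}
There is an absolute constant $a_0$ such that every finite group with a soluble subgroup of index $n$ has a soluble normal subgroup of index at most $n^{a_0}$.
\end{theorem}

\subsection{Localities}
For the definition of a locality $(\Loc,\Delta,S)$ we refer to \cite{Chermak} or \cite[Section 2.3]{Salati}. Here $\Loc$ is a finite partial group and $S$ is a maximal $p$-subgroup of $\Loc$. For $g\in\Loc$, let $S_g$ be the set of all $s\in S$ for which $s^g$ is defined and lies in $S$. A subgroup $P\le S$ is \emph{weakly closed} with respect to $\Loc$ if $P^g=P$ whenever $P\le S_g$. We use only the following facts from \cite[Section 2]{Chermak}.

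\begin{lemma}\label{lem:loc}
Let $(\Loc,\Delta,S)$ be a locality.
\begin{enumerate}[(a)]
\item For $g\in\Loc$ the set $S_g$ is a subgroup, and conjugation by $g$ is an injective homomorphism $S_g\to S$.
\item Every $p$-subgroup of $\Loc$ is isomorphic, by a conjugation map, to a subgroup of $S$.
\end{enumerate}
\end{lemma}

\section{Groups with an admissible gauge}\label{sec:gauges}

From now on $w$ is a multilinear commutator word of weight $k$ and $\X$ is a Fitting class.

\begin{definition}
A \emph{gauge} on a group $G$ is a function $f\colon G\to[0,1]$ such that, for every $t\ge0$,
\[
G_f(t):=\{x\in G\mid f(x)\le t\}
\]
is a normal subgroup of finite index in $G$. Its \emph{cost} and its \emph{energy} are
\[
\kappa(f):=\int_0^1\log|G:G_f(t)|\,dt,\qquad E(f):=\int_0^1 2t\,\log|G:G_f(t)|\,dt .
\]
The gauge is \emph{admissible} if
\[
w\bigl(G_f(t_1),\dots,G_f(t_k)\bigr)\in\X\quad\text{for all } t_1,\dots,t_k\ge0 \text{ with } t_1+\dots+t_k<1 .
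\]
\end{definition}

A gauge is constant on the cosets of $G_f(0)$, so it takes finitely many values. Hence $t\mapsto G_f(t)$ is an increasing step function, continuous from the right, with $G_f(1)=G$. Conversely, every such family of normal subgroups of finite index comes from a gauge. Isomorphisms of groups carry gauges to gauges and preserve cost, energy and admissibility.

\begin{notation}\label{not:pair}
Let $f$ and $g$ be gauges on $G$. Put
\[
A_r:=G_f(r),\qquad B_s:=G_g(s),\qquad O:=A_0\cap B_0 ,
\]
and $\ell(N):=\log|N:O|$ for $O\le N\norm G$. Thus $\ell(NN')+\ell(N\cap N')=\ell(N)+\ell(N')$. Let $V$ be the finite set consisting of $0$, $1$ and all values of $f$ and $g$.
\end{notation}

The following lemma is a numerical form of the classical fact that two chains in a modular lattice generate a distributive lattice.

\begin{lemma}\label{lem:measure}
There is a unique finite measure $\mu$ on $[0,1]^2$, supported in $V\times V$, such that
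\[
\ell\Bigl(\prod_{(r,s)\in P}(A_r\cap B_s)\Bigr)=\mu\Bigl(\bigcup_{(r,s)\in P}[0,r]\times[0,s]\Bigr)
\]
for every non-empty finite subset $P$ of $[0,1]^2$.
\end{lemma}
\begin{proof}
Write $V=\{v_0<\dots<v_b\}$. Put $C_{i,j}:=A_{v_i}\cap B_{v_j}$, and $C_{i,j}:=O$ if $i=-1$ or $j=-1$. For $i,j\ge0$ we have $C_{i-1,j}\cap C_{i,j-1}=C_{i-1,j-1}$. Give the point $(v_i,v_j)$ the mass
\[
\ell(C_{i,j})-\ell(C_{i-1,j}C_{i,j-1})=\ell(C_{i,j})-\ell(C_{i-1,j})-\ell(C_{i,j-1})+\ell(C_{i-1,j-1}),
\]
which is non-negative. Summing these masses proves the formula when $|P|=1$, and that case determines $\mu$.

In general we argue by induction on $|P|$. A point of $P$ which is below another one in both coordinates may be discarded. So let $P=\{(r_1,s_1),\dots,(r_m,s_m)\}$ with $m\geq 2$, $r_1<\dots<r_m$ and $s_1>\dots>s_m$. Let $N$ be the product of the first $m-1$ factors. Then $A_{r_{m-1}}\cap B_{s_{m-1}}\le N\le A_{r_{m-1}}$, whence
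\[
N\cap(A_{r_m}\cap B_{s_m})=A_{r_{m-1}}\cap B_{s_m}.
\]
Likewise the union of the first $m-1$ rectangles meets the last one in $[0,r_{m-1}]\times[0,s_m]$. The formula for $P$ follows by inclusion and exclusion on both sides.
\end{proof}

Let $x,y$ be the coordinates on $[0,1]^2$. The total mass of $\mu$ is $\ell(G)$, and for $r,s\in[0,1]$ we have
\begin{equation}\label{eq:index}
\log|G:A_r|=\mu(x>r),\qquad \log|A_r:A_r\cap B_s|=\mu(x\le r,\ y>s).
\end{equation}
The same holds with the roles of $f$ and $g$ exchanged. Integrating the first equality gives
\begin{equation}\label{eq:moments}
\kappa(f)=\int x\,d\mu,\qquad E(f)=\int x^2\,d\mu,\qquad \kappa(g)=\int y\,d\mu,\qquad E(g)=\int y^2\,d\mu .
\end{equation}
We put
\[
D(f,g):=\int(x-y)^2\,d\mu .
\]
If $D(f,g)=0$, then $\mu$ is supported on the diagonal. In that case \eqref{eq:index} gives $A_t=B_t$ for all $t$, that is, $f=g$.

The next lemma is our analogue of step (II).

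\begin{lemma}\label{lem:midpoint}
Let $f$ and $g$ be admissible gauges on $G$. Then there is an admissible gauge $h$ on $G$ which vanishes on $G_f(0)\cap G_g(0)$ and satisfies
\[
\kappa(h)=\frac{\kappa(f)+\kappa(g)}{2},\qquad E(h)=\frac{E(f)+E(g)}{2}-\frac{D(f,g)}{4}.
\]
\end{lemma}
\begin{proof}
We use Notation~\ref{not:pair}. For $t\ge0$ put
\[
C_t:=\prod_{r,s\in V,\ r+s\le 2t}(A_r\cap B_s).
\]
This is an increasing step function of $t$, continuous from the right, with $C_0=O$ and $C_1=G$. Hence $C_t=G_h(t)$ for a gauge $h$. Since $\mu$ is supported in $V\times V$, Lemma~\ref{lem:measure} gives $\log|G:C_t|=\mu(x+y>2t)$. Therefore
\[
\kappa(h)=\int\frac{x+y}{2}\,d\mu,\qquad E(h)=\int\Bigl(\frac{x+y}{2}\Bigr)^2d\mu ,
\]
and the two formulas follow from \eqref{eq:moments}.

Now let $t_1+\dots+t_k<1$. By Lemma~\ref{lem:words}(b), $w(C_{t_1},\dots,C_{t_k})$ is the product of finitely many normal subgroups
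\[
N=w(A_{r_1}\cap B_{s_1},\dots,A_{r_k}\cap B_{s_k})\qquad\text{with } r_i+s_i\le 2t_i\text{ for all } i .
\]
For each of them $\sum r_i+\sum s_i<2$, so $\sum r_i<1$ or $\sum s_i<1$. In the first case $N$ is a normal subgroup of $w(A_{r_1},\dots,A_{r_k})\in\X$. In the second it is a normal subgroup of $w(B_{s_1},\dots,B_{s_k})\in\X$. Thus every such $N$ lies in $\X$, and so does their product.
\end{proof}

For a normal subgroup $N$ of finite index in $G$ and a real number $\gamma$, let $\A_G(N,\gamma)$ be the set of admissible gauges on $G$ which vanish on $N$ and have cost at most $\gamma$.

\begin{lemma}\label{lem:unique}
The set $\A_G(N,\gamma)$ is compact, and $\kappa$ and $E$ are continuous on it. If it is non-empty, then it contains exactly one gauge of least energy.
\end{lemma}
\begin{proof}
We regard gauges vanishing on $N$ as points of the cube $[0,1]^{G/N}$. They form the closed subset defined by
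\[
f(1)=0,\qquad f(ab^{-1})\le\max\{f(a),f(b)\},\qquad f(a^b)=f(a)\qquad(a,b\in G).
\]
Since $\X$ is closed under normal subgroups, such a gauge $f$ is admissible if and only if
\[
\max_{N_1}f+\dots+\max_{N_k}f\ge1
\]
for all normal subgroups $N_1,\dots,N_k$ of $G$ which contain $N$ and satisfy $w(N_1,\dots,N_k)\notin\X$. These are closed conditions as well.

Suppose that $f$ and $g$ vanish on $N$ and that $|f-g|\le\varepsilon$ everywhere. Then $A_t\le B_{t+\varepsilon}$ and $B_t\le A_{t+\varepsilon}$ for all $t$. By \eqref{eq:index} the measure $\mu$ is supported where $|x-y|\le\varepsilon$, and its total mass is at most $\log|G:N|$. By \eqref{eq:moments} the costs of $f$ and $g$, and also their energies, differ by at most $2\varepsilon\log|G:N|$. This proves continuity, and compactness follows.

So a gauge of least energy exists. If $f$ and $g$ are two of them, then the gauge $h$ of Lemma~\ref{lem:midpoint} lies in $\A_G(N,\gamma)$. This forces $D(f,g)=0$, and so $f=g$.
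\end{proof}

\section{The strategy of the Chermak--Delgado theorem}\label{sec:strategy}

This section explains the definitions above and is not used in the proofs. Let $G$ be finite and let $\X$ be the class of trivial groups.

Chermak and Delgado maximize the measure $\nu(A):=|A|\,|C_G(A)|$, which is the one that defines offenders. Suppose that $(A_1,A_2)$ and $(B_1,B_2)$ are commuting pairs of normal subgroups. Then
\[
(A_1B_1,\,A_2\cap B_2)\qquad\text{and}\qquad(A_1\cap B_1,\,A_2B_2)
\]
are commuting pairs too, and the product of the four orders has not changed. If the old pairs are extremal, then so are the new ones. This leads to a canonical extremal pair.

In weight $k$ the corresponding move produces from two $k$-tuples the tuple
\[
(A_1B_1,\,A_2\cap B_2,\dots,A_k\cap B_k).
\]
For $k\ge3$ there are more intersections than products, so the move loses index. The proof in \cite{KlMe} treats one entry at a time and accepts a loss at each stage.

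Gauges restore the balance. In Lemma~\ref{lem:midpoint} intersections and products occur in such a proportion that the cost is exactly averaged. A factor $k$ is paid only once, at the end, when a single subgroup is selected from the chain.

For $w=[x_1,x_2]$ we recover the old measure. If $f$ is admissible, then $G_f(t)$ and $G_f(1-t)$ commute for all but finitely many $t\in(0,1)$. Therefore
\[
\kappa(f)=\int_0^{1/2}\log\bigl(|G:G_f(t)|\,|G:G_f(1-t)|\bigr)\,dt\ \ge\ \log|G|-\tfrac12\log\max_{A\le G}\nu(A).
\]

\section{The reduction to gauges of small cost}\label{sec:reduction}

We first show that a gauge can be moved from a normal subgroup to the whole group at no more than the unavoidable price. This is analogous to step (I).

\begin{lemma}\label{lem:up}
Let $K$ be a normal subgroup of finite index in $G$ and let $f$ be an admissible gauge on $K$. Then there is an admissible gauge $\hat f$ on $G$ with
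\[
\kappa(\hat f)\le\kappa(f)+\log|G:K|,\qquad E(\hat f)\le E(f)+\log|G:K| .
\]
Moreover, $\hat f$ can be chosen so that, if the second inequality is an equality, then $\hat f=f$ on $K$ and $\hat f=1$ on $G\setminus K$.
\end{lemma}
\begin{proof}
The subgroup $N:=\core_G(K_f(0))$ has finite index in $K$, and $f\in\A_K(N,\kappa(f))$. Let $g$ be the gauge of least energy in this set. The group $G$ acts on the set by conjugation and preserves the energy. By Lemma~\ref{lem:unique} it fixes $g$, so every $K_g(t)$ is normal in $G$.

Put $\hat f:=g$ on $K$ and $\hat f:=1$ on $G\setminus K$. Then $G_{\hat f}(t)=K_g(t)$ for $0\le t<1$. Hence $\hat f$ is an admissible gauge, and
\[
\kappa(\hat f)=\kappa(g)+\log|G:K|,\qquad E(\hat f)=E(g)+\log|G:K| .
\]
We have $\kappa(g)\le\kappa(f)$ and $E(g)\le E(f)$. If $E(g)=E(f)$, then $g=f$ by Lemma~\ref{lem:unique}.
\end{proof}

\begin{lemma}\label{lem:down}
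Let $K$ be a normal subgroup of $H$ and let $f$ be an admissible gauge on $H$. Then $f|_K$ is an admissible gauge on $K$, and $\kappa(f|_K)\le\kappa(f)$.
\end{lemma}
\begin{proof}
We have $|K:K\cap H_f(t)|\le|H:H_f(t)|$ for all $t$. Moreover, $w(K\cap H_f(t_1),\dots,K\cap H_f(t_k))$ is a normal subgroup of $w(H_f(t_1),\dots,H_f(t_k))$.
\end{proof}

When $G$ is infinite, a subgroup of finite index may have infinitely many images under $\Aut(G)$, so Lemma~\ref{lem:unique} does not apply directly. An almost extremal gauge is enough, because distinct subgroups of equal finite index cannot be arbitrarily close.

\begin{theorem}[Main reduction]\label{thm:reduction}
Let $n\ge1$ be a real number and suppose that $G$ has an admissible gauge of cost at most $\log n$. Then $G$ has a characteristic subgroup $M$ with $w(M)\in\X$ and $|G:M|\le n^k$.
\end{theorem}
\begin{proof}
Let $\A$ be the set of all admissible gauges on $G$ of cost at most $\log n$, and put $E_0:=\inf\{E(f)\mid f\in\A\}$. Choose $t_0\in(0,1/k)$ so close to $1/k$ that $n^{1/t_0}<\lfloor n^k\rfloor+1$, and put
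\[
\eta:=\frac{1/k-t_0}{1+k\log n}.
\]
Fix $f\in\A$ with $E(f)<E_0+\eta^2/4$.

The index of $G_f(t)$ does not increase with $t$, so $t_0\log|G:G_f(t_0)|\le\kappa(f)\le\log n$. The index is an integer, so the choice of $t_0$ gives
\[
|G:G_f(t)|\le n^k\qquad\text{for all } t\ge t_0 .
\]
In particular the chain $G_f(t)$, $t\in[t_0,1/k)$, has at most $1+k\log n$ distinct members. Each of them is taken on an interval which is closed on the left and open on the right. Hence there are a subgroup $M$ and an interval $[r,r+\eta)\subseteq[t_0,1/k)$ such that $G_f(t)=M$ for all $t$ in this interval. We have $|G:M|\le n^k$. Since $kr<1$, admissibility gives $w(M)\in\X$.

It remains to prove that $M$ is characteristic. Let $\alpha\in\Aut(G)$ and let $g\in\A$ be the gauge with $G_g(t)=G_f(t)^\alpha$ for all $t$. Then $E(g)=E(f)$. The gauge $h$ of Lemma~\ref{lem:midpoint} lies in $\A$, so $E_0\le E(f)-D(f,g)/4$. Thus
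\[
D(f,g)<\eta^2 .
\]
Suppose that $M^\alpha\ne M$. The two subgroups have the same finite index, so $|M:M\cap M^\alpha|\ge2$. By \eqref{eq:index} we get $\mu(x\le r,\ y>s)\ge1$ for all $s\in[r,r+\eta)$. As $\mu$ has finite support, it follows that $\mu(x\le r,\ y\ge r+\eta)\ge1$. This gives $D(f,g)\ge\eta^2$, a contradiction.
\end{proof}

\section{The subnormal case}\label{sec:subnormal}

\subsection{The examples}
We first show that the exponent $k$ cannot be lowered for any word.

\begin{prop}\label{prop:sharp}
Let $q>2$ be a power of a prime $p$. There is a finite $p$-group $G$ with a normal subgroup $H$ of index $q$ such that $w(H)=1$, while every characteristic subgroup $M$ with $w(M)=1$ has index at least $q^k$.
\end{prop}
\begin{proof}
Take the free associative unital $\bF_q$-algebra on $X_1,\dots,X_k$. Let $R$ be its quotient by the ideal spanned by the monomials in which some letter occurs more than once. The monomials without repeated letters form a basis of $R$. If $I$ is the ideal generated by the $X_i$, then $I^{k+1}=0$, so $1+I$ is a finite $p$-group. Put
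\[
G:=\langle\,1+aX_i\mid a\in\bF_q,\ 1\le i\le k\,\rangle\le 1+I .
\]
The map $\pi\colon G\to I/I^2\cong\bF_q^k$, $1+u\mapsto u+I^2$, is a surjective homomorphism. Since $X_i^2=0$, each set $\{1+aX_i\mid a\in\bF_q\}$ is a subgroup of order $q$. Hence $|G/\Phi(G)|\le q^k$, and so $\ker\pi=\Phi(G)$.

For $u\in I^i$ and $v\in I^j$ with $i,j\ge1$ we have
\[
[1+u,1+v]=1+(1+u)^{-1}(1+v)^{-1}(uv-vu)\equiv1+uv-vu\pmod{I^{i+j+1}}.
\]
Let $\tilde w$ be obtained from $w$ by reading each commutator as the bracket $uv-vu$. By induction on the weight, and because $I^{k+1}=0$,
\[
w(1+u_1,\dots,1+u_k)=1+\tilde w(u_1,\dots,u_k)\qquad(u_1,\dots,u_k\in I).
\]
The right-hand side depends only on the classes of the $u_i$ modulo $I^2$. The monomial $X_1\cdots X_k$ has coefficient $1$ in $\tilde w(X_1,\dots,X_k)$, so $w(G)\ne1$.

Let $H$ be the preimage under $\pi$ of the span of $X_2,\dots,X_k$. This is a normal subgroup of index $q$. Every monomial of length $k$ in $k-1$ letters is zero in $R$, so $w(H)=1$.

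Permuting the $X_i$ and multiplying them by non-zero scalars defines automorphisms of $R$ which preserve $G$. Let $M$ be a characteristic subgroup of $G$ with $\pi(M)\ne0$. Choose a vector in $\pi(M)$ whose $i$-th coordinate is non-zero, and subtract its image under $X_i\mapsto aX_i$ for some $a\ne0,1$. We find a non-zero multiple of $X_i$ in $\pi(M)$. Hence $\pi(M)=I/I^2$, and $M=G$ because $\ker\pi=\Phi(G)$. Therefore every characteristic subgroup $M$ with $w(M)=1$ lies in $\ker\pi$, which has index $q^k$.
\end{proof}

\subsection{The proof of Theorem~\ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $H=H_0\norm H_1\norm\dots\norm H_m=G$. Since $w(H)\in\X$, the zero function is an admissible gauge on $H$, of cost $0$. Applying Lemma~\ref{lem:up} $m$ times, we obtain an admissible gauge on $G$ of cost at most
\[
\sum_{i=1}^m\log|H_i:H_{i-1}|=\log n .
\]
Theorem~\ref{thm:reduction} now provides $M$. The last assertion is Proposition~\ref{prop:sharp}.
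\end{proof}

The length $m$ of the series does not enter the bound. This is why we move the whole gauge upwards. Selecting a subgroup at every step would multiply the exponent by $k$ each time.

\section{The general case}\label{sec:general}

In this section $\X$ is the class of trivial groups. We treat the soluble radical and the quotient by it separately.

\begin{lemma}\label{lem:soluble}
Let $G$ be a soluble group with a subgroup $H$ of finite index $n$ such that $w(H)=1$. Then $G$ has a characteristic subgroup $M$ with $w(M)=1$ and $|G:M|\le n^{13k/4}$.
\end{lemma}
\begin{proof}
Choose $H=H_0<H_1<\dots<H_m=G$ with each $H_{i-1}$ maximal in $H_i$. We show by induction that $H_i$ has an admissible gauge of cost at most $\frac{13}{4}\log|H_i:H|$. For $i=0$ take the zero function.

Let $i\ge1$, let $f$ be such a gauge on $H_{i-1}$, and put $K:=\core_{H_i}(H_{i-1})$. Then $H_i/K$ is a soluble primitive permutation group of degree $|H_i:H_{i-1}|$, so Theorem~\ref{thm:PW} gives
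\[
\log|H_i:K|\le\tfrac{13}{4}\log|H_i:H_{i-1}| .
\]
Restrict $f$ to $K$ by Lemma~\ref{lem:down}, and then apply Lemma~\ref{lem:up} to $K\norm H_i$. The resulting gauge on $H_i$ has cost at most $\kappa(f)+\log|H_i:K|$, as required.

For $i=m$ the assertion follows from Theorem~\ref{thm:reduction}, with $n^{13/4}$ in place of $n$.
\end{proof}

\begin{lemma}\label{lem:semisimple}
Let $G$ be a finite group with $F(G)=1$ and let $H\le G$ be soluble of derived length at most $d$. Then $|G|\le|G:H|^{2^d}$.
\end{lemma}
\begin{proof}
This is clear for $d=0$. For $d\ge1$ the subgroup $A:=H^{(d-1)}$ is abelian, so $A\cap A^g=1$ for some $g\in G$ by Theorem~\ref{thm:Zenkov}. Put $L:=H\cap H^g$. Then $L^{(d-1)}\le A\cap A^g=1$ and $|G:L|\le|G:H|^2$. By induction, $|G|\le|G:L|^{2^{d-1}}\le|G:H|^{2^d}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
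By Lemma~\ref{lem:words}(c), $H$ is soluble of derived length $d\le k-1$. Its core is a soluble normal subgroup of finite index. Hence $G$ has a largest soluble normal subgroup $R$. This subgroup is characteristic, and $G/R$ is a finite group without non-trivial soluble normal subgroups. Put
\[
n_1:=|G:HR|,\qquad n_2:=|R:R\cap H|,
\]
so that $n=n_1n_2$. Lemma~\ref{lem:semisimple}, applied to $HR/R\le G/R$, gives $|G:R|\le n_1^{2^d}$. Lemma~\ref{lem:soluble}, applied to $R\cap H\le R$, gives a characteristic subgroup $M$ of $R$ with $w(M)=1$ and $|R:M|\le n_2^{13k/4}$. Then $M$ is characteristic in $G$, and
\[
|G:M|\le n_1^{2^d}\,n_2^{13k/4}\le n^a .
\]

For a solubility law we have $2^d\le k$. Suppose that $w=1$ is the law of nilpotency of class at most $k-1$. The subgroup $H^{(j)}$ lies in the $2^j$-th term of the lower central series of $H$, so it is trivial as soon as $2^j\ge k$. Hence $2^d<2k$. In both cases $a=13k/4$.

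Finally, Theorem~\ref{thm:BGP} gives $|G:R|\le n_1^{a_0}$, which proves the last assertion.
\end{proof}

\begin{remark}\label{rem:nilpotent}
For nilpotent subgroups of finite groups the exponent is $k+O(1)$. Let $H$ be nilpotent of class at most $c$ and of index $n$ in a finite group $G$. Vdovin \cite{Vdovin} proved, using the classification, that then $|G:F(G)|\le n^3$. The subgroup $H\cap F(G)$ is subnormal in $F(G)$, of index at most $n$. Theorem~\ref{thmA}, applied to $F(G)$, therefore yields a characteristic subgroup of $G$ of class at most $c$ and index at most $n^{c+4}$.
\end{remark}

\section{The case of a locality}\label{sec:localities}

Let $S\ne1$ be a finite $p$-group, let $k\ge2$, and let $\X$ be the class of trivial groups.

The function with value $1/k$ on $S\setminus\{1\}$ and value $0$ at the identity is a gauge of cost $\frac1k\log|S|$. It is admissible by Lemma~\ref{lem:words}(a), because $t_1+\dots+t_k<1$ forces some $t_i$ to be less than $1/k$. By Lemma~\ref{lem:unique} the cost attains a minimum on the admissible gauges of $S$, and exactly one gauge of minimal cost has least energy.

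\begin{notation}
We denote this gauge by $f_S$ and put
\[
J:=\{x\in S\mid f_S(x)<1\},\qquad W:=\{x\in S\mid f_S(x)<1/k\}.
\]
\end{notation}

Since $f_S$ takes finitely many values, $J=S_{f_S}(t)$ for some $t<1$ and $W=S_{f_S}(t')$ for some $t'<1/k$. In particular $W\le J$ are subgroups and $w(W)=1$.

\subsection{The proof of Theorem~\ref{thmC}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have $S_{f_S}(t)\le J$ for $t<1$ and $S_{f_S}(t)\le W$ for $t<1/k$. Hence
\begin{equation}\label{eq:JW}
\log|S:J|\le\kappa(f_S),\qquad \log|S:W|\le k\,\kappa(f_S).
\end{equation}
Since $\kappa(f_S)\le\frac1k\log|S|<\log|S|$, it follows that $J\ne1$.

(a) The subgroup $H$ is subnormal in $S$. As in the proof of Theorem~\ref{thmA}, there is an admissible gauge on $S$ of cost at most $\log|S:H|$. So $\kappa(f_S)\le\log|S:H|$, and \eqref{eq:JW} gives (a).

(b) Let $\psi\colon J\to S$ be an injective homomorphism. For $t<1$ the restriction of $f_S$ to $J$ has the same subgroups $S_{f_S}(t)$ as $f_S$ itself. Transporting this restriction along $\psi$, we obtain an admissible gauge $g$ on $\psi(J)$ with
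\[
\kappa(g)=\kappa(f_S)-\log|S:J|,\qquad E(g)=E(f_S)-\log|S:J| .
\]
Apply Lemma~\ref{lem:up} along a subnormal series from $\psi(J)$ to $S$. Since $|\psi(J)|=|J|$, the result is an admissible gauge $\hat g$ on $S$ with $\kappa(\hat g)\le\kappa(f_S)$ and $E(\hat g)\le E(f_S)$. By the definition of $f_S$ we have $\hat g=f_S$.

In particular, the inequality for the energy in Lemma~\ref{lem:up} was an equality at every step. By the last part of that lemma, $f_S=g$ on $\psi(J)$ and $f_S=1$ outside $\psi(J)$. Thus $f_S(\psi(x))=f_S(x)$ for all $x\in J$. It follows that $\psi(J)\le J$ and $\psi(W)\le W$, and equality holds because $\psi$ is injective.

(c) If $g\in\Loc$ and $J\le S_g$, then $J^g=J$ by (b) and Lemma~\ref{lem:loc}(a). So $J$ is weakly closed.

Let $M$ be a subgroup of $\Loc$ with $J\le O_p(M)$, and let $x\in M$. By Lemma~\ref{lem:loc}(b) there is an injective homomorphism $\psi\colon O_p(M)\to S$. Apply (b) to the two injective homomorphisms $y\mapsto\psi(y)$ and $y\mapsto\psi(y^x)$ from $J$ to $S$. We get $\psi(J^x)=J=\psi(J)$ and $\psi(W^x)=W=\psi(W)$. Hence $J^x=J$ and $W^x=W$.
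\end{proof}

\begin{remark}
Let $M_1$ and $M_2$ be parabolic subgroups of a locality over $S$, and suppose that no non-trivial subgroup of $S$ is normal in both. Theorem~\ref{thmC}(c) shows that $J\not\le O_p(M_1)\cap O_p(M_2)$, for every multilinear commutator word of weight at least $2$. This is the property of the Thompson subgroup from which offenders are usually obtained.
\end{remark}

\end{document}
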